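\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\Pm}{\mathbb{P}}
\newcommand{\Em}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wo}{\mathcal{W}^{(\omega)}}
\newcommand{\zo}{\mathcal{Z}^{(\omega)}}

\title[Omega-killed exit identities]{Exit identities for Omega-killed L\'evy processes from one Laplace inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two-sided exit identities of Li and Palmowski for a spectrally negative L\'evy process killed at a state-dependent rate $\omega$. The proof uses the definition of the scale function $W$, optional stopping and uniqueness of Laplace transforms. It assumes no exit identity and no resolvent formula. The main step is that the expected occupation density up to a stopping time $T$ equals $\Em_x[W(X_T-y)]-W(x-y)$. When $T$ is the earlier of the exit time and the killing time, this turns the equations defining the $\omega$-scale functions into the exit identities. The same computation gives the $\omega$-killed resolvent.
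\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The way a spectrally negative L\'evy process leaves an interval is described by its scale functions; see \cite[Chap.~8]{Kyp}. Li and Palmowski \cite{LP} showed that this description persists when the process is killed at a rate depending on its position. The purpose of this paper is to derive their main theorem directly from the definitions.

Let $X$ be a spectrally negative L\'evy process, with law $\Pm_x$ when $X_0=x$, and let $\omega:\R\to[0,\infty)$ be locally bounded and Borel. Put
\[
\tau_a^-:=\inf\{t>0:X_t<a\},\qquad \tau_c^+:=\inf\{t>0:X_t>c\},\qquad L_t:=\int_0^t\omega(X_s)\,ds.
\]
The quantities to be computed are
\begin{align*}
\mathcal A(x,c)&:=\Em_x\big[\exp(-L_{\tau_c^+});\,\tau_c^+<\tau_0^-\big],\\
\mathcal B(x,c)&:=\Em_x\big[\exp(-L_{\tau_0^-});\,\tau_0^-<\tau_c^+\big].
\end{align*}
The answer involves the $\omega$-scale functions, which solve
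\begin{align}
\wo(z)&=W(z)+\int_0^zW(z-y)\omega(y)\wo(y)\,dy,\label{eq:Ww}\\
\zo(z)&=1+\int_0^zW(z-y)\omega(y)\zo(y)\,dy,\label{eq:Zw}
\end{align}
where $W$ is the usual scale function, recalled in \eqref{eq:W}.

The proof in \cite{LP} starts from the classical exit identities and two killed resolvents. It obtains $\mathcal A$ for bounded $\omega$ by means of a marked Poisson process, removes the bound by truncation, and treats $\mathcal B$ by a separate argument. The shortest earlier proof we know is that of Li and Zhou \cite{LZ}, written for refracted processes. They replace the Poisson process by a Feynman--Kac equation, which they solve using the multiplicativity of $\mathcal A$ and uniqueness for Volterra equations. Their argument still takes as input the exit probability and the resolvent of the process killed on leaving an interval. For a L\'evy process that resolvent is due to Suprun \cite{Sup} (see also \cite{Ber}), and its textbook proof \cite[Thm.~8.7]{Kyp} goes through the Wiener--Hopf factorisation. The recent extension to additive functionals by Noba and P\'erez \cite{NP} also builds on the classical identities.

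The proof below needs none of these inputs. In their place stands the formula
\begin{equation}\label{eq:intro}
\Em_x\int_0^T\mathbf 1_{\{X_t\in dy\}}\,dt=\big(\Em_x[W(X_T-y)]-W(x-y)\big)\,dy,
\end{equation}
obtained by stopping one exponential martingale and inverting one Laplace transform. Since \eqref{eq:intro} holds for any stopping time $T$ not exceeding an exit time, the killing can be included in $T$. We then evaluate \eqref{eq:Ww} and \eqref{eq:Zw} at $X_T$ and take expectations. One term cancels, and both exit identities remain. There is no equation to solve, no approximation of $\omega$, and no distinction between bounded and unbounded variation. The classical identities, Suprun's formula included, come out as special cases.

The ingredients have a history. The martingale is the simplest case of that of Kella and Whitt \cite{KW}, which was applied to exit problems by Kyprianou and Palmowski \cite{KP}. Dividing the difference between the transforms of the final and initial laws by the exponent is a device from Skorokhod embedding; see Bertoin and Le Jan \cite{BLJ} and D\"oring et al.\ \cite{DGPR}. Formula \eqref{eq:intro} is a one-sided version of it. It is also an averaged Tanaka formula, and related martingales built from local times appear in Ob\l\'oj and Pistorius \cite{OP}. The cancellation is the usual Feynman--Kac one. Our contribution is to combine these so that the exit problem needs no prior fluctuation identity.

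Section \ref{sec:main} states the results and Section \ref{sec:ex} illustrates them. Section \ref{sec:facts} proves \eqref{eq:intro} and two small auxiliary facts. The exit identities are proved in Section \ref{sec:exit} and the resolvent identity in Section \ref{sec:res}. The results of \cite{LP} on reflected processes are not discussed.

\section{Main results}\label{sec:main}

\subsection{Basic notation}
As in \cite{LP}, $X$ has no positive jumps and $-X$ is not a subordinator. Its Laplace exponent is given by $\Em_0[e^{\theta X_t}]=e^{t\psi(\theta)}$ for $\theta\ge0$. It is strictly positive to the right of its largest zero $\Phi(0)$. The scale function $W$ vanishes on $(-\infty,0)$, is continuous and nondecreasing on $[0,\infty)$, is positive on $(0,\infty)$, and satisfies
\begin{equation}\label{eq:W}
\int_0^\infty e^{-\theta y}W(y)\,dy=\frac1{\psi(\theta)},\qquad\theta>\Phi(0).
\end{equation}
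In particular, $W$ is right-continuous on $\R$. The existence of such a function \cite[Thm.~8.1]{Kyp} is needed to state the theorem, and we use nothing else about $W$.

The following standard lemma serves only to define the $\omega$-scale functions.

\begin{lem}\label{lem:volterra}
For each locally bounded Borel function $h\ge0$ on $\R$, the equation
\begin{equation}\label{eq:H}
H(z)=h(z)+\int_0^\infty W(z-y)\omega(y)H(y)\,dy,\qquad z\in\R,
\end{equation}
has exactly one locally bounded Borel solution. It satisfies $H\ge h$, with equality on $(-\infty,0]$.
\end{lem}

The integrand in \eqref{eq:H} vanishes for $y>z$. The choices $h=W$ and $h=1$ therefore give $\wo$ and $\zo$. For $y\ge0$, the choice $h=W(\cdot-y)$ gives the function denoted by $\wo(\cdot,y)$ in \cite{LP}.

\subsection{Two-sided exit problems}
The main theorem is \cite[Thm.~2.1]{LP}. Its formulas make sense when $\wo(c)\neq0$, that is, for all $c>0$, and also for $c=0$ if $W(0)>0$.

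\begin{thm}\label{thm:main}
For every such $c$ and every $x\le c$,
\begin{align}
\mathcal A(x,c)&=\frac{\wo(x)}{\wo(c)},\label{eq:A}\\
\mathcal B(x,c)&=\zo(x)-\frac{\wo(x)}{\wo(c)}\,\zo(c).\label{eq:B}
\end{align}
\end{thm}

Write $\tau:=\tau_0^-\wedge\tau_c^+$. The resolvent identity \cite[Thm.~2.2]{LP} is a by-product of the proof.

\begin{thm}\label{thm:res}
For $c>0$, $x\in[0,c]$ and Borel $f\ge0$,
\[
\Em_x\int_0^\tau e^{-L_t}f(X_t)\,dt=\int_0^cf(y)\left(\frac{\wo(x)}{\wo(c)}\,\wo(c,y)-\wo(x,y)\right)dy.
\]
\end{thm}

\section{Examples}\label{sec:ex}

\subsection{Constant rate}
Let $\omega\equiv q$. The classical scale functions $W^{(q)}$ and $Z^{(q)}$ have Laplace transforms
\[
\frac1{\psi(\theta)-q}\qquad\text{and}\qquad\frac{\psi(\theta)}{\theta(\psi(\theta)-q)}
\]
for large $\theta$, so they solve \eqref{eq:Ww} and \eqref{eq:Zw}. Likewise $\wo(x,y)=W^{(q)}(x-y)$. Theorems \ref{thm:main} and \ref{thm:res} thus reprove the classical two-sided exit identities and Suprun's formula.

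\subsection{Brownian motion}
For standard Brownian motion, $W(z)=2z^+$. The density in \eqref{eq:intro} is then $2\Em_x[(X_T-y)^+]-2(x-y)^+$. This is the expected local time at $y$, as given by Tanaka's formula.

\section{Preliminary facts}\label{sec:facts}

Let $\mathbf e$ be a unit exponential variable independent of $X$. Stopping times refer to the usual augmentation $(\mathcal F_t)$ of the filtration $\sigma(\mathbf e,X_s:s\le t)$. The increments of $X$ after time $t$ are independent of $\mathcal F_t$.

Suppose that $a\le X_0\le c$ and $a<c$. Then $X$ stays in $[a,c]$ before time $\tau_a^-\wedge\tau_c^+$. By right-continuity and the absence of positive jumps,
\begin{equation}\label{eq:paths}
X_{\tau_a^-}\le a\ \text{ if }\tau_a^-<\infty,\qquad X_{\tau_c^+}=c\ \text{ if }\tau_c^+<\infty.
\end{equation}
In particular, the two passage times differ unless both are infinite.

\begin{lem}\label{lem:key}
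Let $a\le x\le c$ with $a<c$, and let $T\le\tau_a^-\wedge\tau_c^+$ be a stopping time. Then $T<\infty$ $\Pm_x$-a.s., and the function
\[
g_T(y):=\Em_x[W(X_T-y)]-W(x-y),\qquad y\in\R,
\]
is a density of the measure $\mu(dy):=\Em_x\int_0^T\mathbf 1_{\{X_t\in dy\}}\,dt$. Moreover, $g_T(y)\ge0$ for every $y$, and $g_T(a)=0$.
\end{lem}

\begin{proof}
Fix $\theta>\Phi(0)$. Since $\Em_x[e^{\theta X_{s+t}}\mid\mathcal F_s]=e^{\theta X_s}e^{t\psi(\theta)}$, the process
\[
e^{\theta X_t}-\psi(\theta)\int_0^te^{\theta X_s}\,ds,\qquad t\ge0,
\]
is a martingale. Optional stopping at $T\wedge n$ gives
\[
e^{\theta x}+\psi(\theta)\,\Em_x\int_0^{T\wedge n}e^{\theta X_s}\,ds=\Em_x\big[e^{\theta X_{T\wedge n}}\big]\le e^{\theta c}.
\]
The integrand is at least $e^{\theta a}$, so $\Em_x[T]<\infty$. Let $n\to\infty$, using monotone convergence on the left and bounded convergence on the right. Then divide by $\psi(\theta)$. By \eqref{eq:W} we have $e^{\theta z}/\psi(\theta)=\int_\R e^{\theta y}W(z-y)\,dy$ for every $z$, so the result reads
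\[
\int_\R e^{\theta y}\big(W(x-y)\,dy+\mu(dy)\big)=\int_\R e^{\theta y}\,\Em_x[W(X_T-y)]\,dy<\infty.
\]
The two measures here are positive and are carried by $(-\infty,c]$. A positive measure on a half-line is determined by its Laplace transform on an unbounded interval where that transform is finite \cite[Sec.~XIII.1]{Fel}. Hence they coincide, and $\mu(dy)=g_T(y)\,dy$.

It follows that $g_T\ge0$ a.e., and that $g_T=0$ a.e.\ on $(-\infty,a)$. Since $W$ is right-continuous and nondecreasing and $X_T\le c$, bounded convergence shows that $g_T$ is left-continuous. This gives the last two assertions.
\end{proof}

The next lemma covers the possibility that $X_{\tau_0^-}=0$. It has content only when $W(0)>0$, and it is well known in that case too. We include a proof so as not to rely on the theory of creeping.

\begin{lem}\label{lem:boundary}
Let $c>0$ and $x\in[0,c]$. Then $W(X_\tau)=0$ $\Pm_x$-a.s.\ on $\{\tau_0^-<\tau_c^+\}$.
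\end{lem}

\begin{proof}
For $\varepsilon>0$ let $S=\tau_{-\varepsilon}^-\wedge\tau_c^+$. Lemma \ref{lem:key} gives $g_\tau(0)=0\le g_S(0)$. By \eqref{eq:paths},
\[
\Em_x[W(X_\tau)]\le\Em_x[W(X_S)]=W(c)\,\Pm_x(\tau_c^+<\tau_{-\varepsilon}^-).
\]
As $\varepsilon\downarrow0$, the events on the right decrease to $\{\tau_c^+<\tau_0^-\}$. Hence
\[
\Em_x[W(X_\tau)]\le\Em_x[W(X_\tau);\,\tau_c^+<\tau_0^-],
\]
and the claim follows because $W\ge0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:volterra}}
Write \eqref{eq:H} as $H=h+KH$, and note that $Kf=0$ on $(-\infty,0]$. Fix $b>0$ and let $M=W(b)\sup_{[0,b]}\omega$. By induction,
\[
|K^nf(z)|\le\frac{(Mz)^n}{n!}\sup_{[0,b]}|f|,\qquad 0\le z\le b.
\]
So $H=\sum_{n\ge0}K^nh$ converges locally uniformly, solves \eqref{eq:H} and dominates $h$. The difference $D$ of two solutions satisfies $D=K^nD\to0$. \qed

\section{Proof of the exit identities}\label{sec:exit}

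\subsection{Proof of Theorem \ref{thm:main} for $c>0$ and $x\in[0,c]$}
Define the killing time $\zeta:=\inf\{t\ge0:L_t\ge\mathbf e\}$, and apply Lemma \ref{lem:key} with $a=0$ to
\[
T:=\tau\wedge\zeta.
\]
Let $h\ge0$ be Borel and bounded on each half-line $(-\infty,b]$, and let $H$ solve \eqref{eq:H}. Then $H$ is bounded on $(-\infty,c]$, and $\Em_x[T]<\infty$, so all the terms below are finite. We compute $\Em_x[H(X_T)]$ in two ways.

First, evaluate \eqref{eq:H} at $X_T$ and at $x$, subtract, and take expectations. By Fubini's theorem and Lemma \ref{lem:key},
\begin{align}
\Em_x[H(X_T)]-H(x)&=\Em_x[h(X_T)]-h(x)+\int_0^cg_T(y)\omega(y)H(y)\,dy\nonumber\\
&=\Em_x[h(X_T)]-h(x)+\Em_x\int_0^T\omega(X_t)H(X_t)\,dt.\label{eq:first}
\end{align}

Second, condition on $X$. We have $\Pm_x(\zeta>t\mid X)=e^{-L_t}$, so $\zeta$ has conditional density $\omega(X_t)e^{-L_t}$ on $[0,\infty)$. Splitting according to whether $\zeta>\tau$ or $\zeta\le\tau$ gives
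\begin{align}
\Em_x[H(X_T)]&=\Em_x\big[e^{-L_\tau}H(X_\tau)\big]+\Em_x\int_0^\tau e^{-L_t}\omega(X_t)H(X_t)\,dt\nonumber\\
&=\Em_x\big[e^{-L_\tau}H(X_\tau)\big]+\Em_x\int_0^T\omega(X_t)H(X_t)\,dt.\label{eq:second}
\end{align}

The time integrals in \eqref{eq:first} and \eqref{eq:second} cancel, leaving
\begin{equation}\label{eq:master}
\Em_x\big[e^{-L_\tau}H(X_\tau)\big]-H(x)=\Em_x[h(X_T)]-h(x).
\end{equation}
The right-hand side is zero for $h=1$. For $h=W$ it equals $g_T(0)$, which is also zero.

On $\{\tau_c^+<\tau_0^-\}$ we have $X_\tau=c$. On $\{\tau_0^-<\tau_c^+\}$ we have $X_\tau\le0$, so that $\zo(X_\tau)=1$ and, by Lemma \ref{lem:boundary}, $\wo(X_\tau)=W(X_\tau)=0$. The two cases of \eqref{eq:master} therefore read
\[
\wo(x)=\wo(c)\,\mathcal A(x,c),\qquad \zo(x)=\zo(c)\,\mathcal A(x,c)+\mathcal B(x,c).
\]
Since $\wo(c)\ge W(c)>0$, these are \eqref{eq:A} and \eqref{eq:B}. \qed

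\subsection{The degenerate cases}
If $x<0\le c$, then $\tau_0^-=0<\tau_c^+$. Hence $\mathcal A=0$ and $\mathcal B=1$, in agreement with $\wo(x)=0$ and $\zo(x)=1$.

It remains to consider $x=c=0$ when $W(0)>0$. For $b>0$ we have $\tau_0^+\le\tau_b^+$, and so
\[
\mathcal A(0,0)\ge\mathcal A(0,b)=\wo(0)/\wo(b).
\]
By \eqref{eq:Ww}, this ratio tends to $1$ as $b\downarrow0$. Since $\mathcal A+\mathcal B\le1$, we get $\mathcal A(0,0)=1$ and $\mathcal B(0,0)=0$, as required. \qed

\section{Proof of the resolvent identity}\label{sec:res}

Keep $T=\tau\wedge\zeta$. Fix $y\in[0,c]$ and take $h=W(\cdot-y)$ in \eqref{eq:master}, so that $H=\wo(\cdot,y)$ and the right-hand side is $g_T(y)$. On $\{\tau_0^-<\tau_c^+\}$, Lemma \ref{lem:boundary} gives $0\le H(X_\tau)=W(X_\tau-y)\le W(X_\tau)=0$. Thus
\[
g_T(y)=\mathcal A(x,c)\,\wo(c,y)-\wo(x,y).
\]
By Lemma \ref{lem:key},
\[
\Em_x\int_0^\tau e^{-L_t}f(X_t)\,dt=\Em_x\int_0^Tf(X_t)\,dt=\int_0^cf(y)g_T(y)\,dy.
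\]
Together with \eqref{eq:A}, this proves Theorem \ref{thm:res}. \qed

\end{document}
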